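\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\vps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\bx}{\mathbf x}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
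\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sI}{\mathsf I}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}
\newcommand{\sm}{\sqrt\mu\,}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for the 3D kinetic Couette flow]
{A short proof of existence and stability for the 3D kinetic Couette flow in the diffusive limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 35B40}
\keywords{Boltzmann equation, Couette flow, diffusive limit, steady solution, asymptotic stability}

\begin{abstract}
Duan, Liu, Strain and Yang obtained the steady kinetic Couette flow in the channel
$\T^2\times(-1,1)$ and its exponential stability, uniformly in the Knudsen number $\eps$.
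We give a short proof of both theorems. It uses (i) a single linear estimate, which serves
the steady and the unsteady problem and needs neither stochastic cycles nor a trace lemma,
(ii) a Caflisch decomposition cut at speed $1/\eps$, whose polynomially decaying part needs
no $L^2$ theory, and (iii) one comparison argument for uniqueness and non-negativity.
The external force $\Phi$ is only continuous. We show that the original uniform estimate
cannot hold under $L^2$ smallness of $\Phi$ alone, and we prove it under a bound on
$\eps^2\|\Phi\|_\infty$ that is necessary for horizontal forces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rarefied gas between two sliding plates is kept out of equilibrium by its boundary. When
the mean free path and the speed of the plates are both of order $\eps$, its steady state
should be close to the Couette solution of the incompressible Navier--Stokes equations.
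Duan, Liu, Strain and Yang \cite{DLSY} established this in a three-dimensional periodic
channel with an external force, together with the exponential stability of the steady state.
Their argument develops an $L^2$--$L^\infty$ theory twice, for the steady and for the
unsteady problem, and each time for two coupled unknowns.

In this paper we derive both results from one linear estimate and one contraction. The
contraction also constructs the solutions, a step that \cite{DLSY} leaves aside in favour of
a priori estimates.

\subsection{Problem}
Let $\Om=\T^2\times(-1,1)$ with $\T=\R/2\pi\Z$, and write $\bx=(\bar x,z)=(x,y,z)$ and
$e_1=(1,0,0)$. The plates $z=\pm1$ move with velocities $\pm\alpha\eps e_1$. The density
$\widetilde F(t,\bx,v)$ solves
\[
\eps\pa_t\widetilde F+v\cdot\na_\bx\widetilde F+\eps^2\Phi(z)\cdot\na_v\widetilde F
=\eps^{-1}Q(\widetilde F,\widetilde F),
\]
and each plate re-emits particles diffusely, at unit temperature and with its own mean
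velocity. The collision operator is $Q=Q_+-Q_-$, where
\[
Q(F,G)=\int_{\R^3\times\mathbb S^2_+}B_0\,\big[F(v_*')G(v')-F(v_*)G(v)\big]\,dv_*d\omega .
\]
Here $\mathbb S^2_+=\{\omega:\omega\cdot(v_*-v)\ge0\}$, $v'=v+((v_*-v)\cdot\omega)\omega$ and
$v'_*=v+v_*-v'$. With $\theta$ the angle between $\omega$ and $v_*-v$, we assume
\[
B_0=|v-v_*|^\gamma b_0(\cos\theta),\qquad 0\le\gamma\le1,\qquad
0\le b_0(\cos\theta)\le C\cos\theta,\qquad b_0\not\equiv0 .
\]

\subsection{Reformulation}
Put $F(t,\bx,v)=\widetilde F(t,\bx,v+\alpha\eps ze_1)$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and
\[
E=\eps^2\Phi(z)-\alpha\eps v_ze_1,\qquad
\cT=v\cdot\na_\bx+\alpha\eps z\pa_x+E\cdot\na_v,\qquad \cD=\eps\pa_t+\cT .
\]
Let $n$ be the outer normal and $\gamma_\pm=\{(\bx,v)\in\pa\Om\times\R^3:\pm v\cdot n>0\}$.
The problem becomes
\begin{equation}\label{be}
\cD F=\eps^{-1}Q(F,F),\qquad
F|_{\gamma_-}=\sqrt{2\pi}\,\mu\int_{\tilde v\cdot n>0}F\,|\tilde v_z|\,d\tilde v,
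\end{equation}
and the total mass is normalized by
\begin{equation}\label{mass}
\int_{\Om\times\R^3}F\,d\bx dv=|\Om| .
\end{equation}
As usual we set
\[
\Ga(f,g)=\mu^{-1/2}Q(\sm f,\sm g),\qquad Lf=-\Ga(\sqrt\mu,f)-\Ga(f,\sqrt\mu)=\nu f-Kf,
\]
with $\nu=\int B_0\mu(v_*)dv_*d\omega$. Let $\bP$ be the orthogonal projection of $L^2_v$
onto $\ker L$, and $f^\perp=f-\bP f$. Let
$A_{ij}=(v_iv_j-\frac13\delta_{ij}|v|^2)\sqrt\mu$ and $\bar A_{ij}=L^{-1}A_{ij}$. By isotropy
$\bar A_{ij}$ is even in $v$, and the viscosity $\eta>0$ is defined by
\begin{equation}\label{visc}
\int A_{ij}\bar A_{kl}\,dv
=\eta\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big).
\end{equation}
Repeated indices are summed. To a velocity $U=\alpha ze_1+\bu$ and a pressure $p$ solving
\begin{equation}\label{ns}
\pa_tU+U\cdot\na U+\na p=\eta\Delta U+\Phi,\qquad \dv U=0,\qquad
\bu|_{\pa\Om}=0,\qquad \int_\Om p=0,
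\end{equation}
we attach the Hilbert coefficients
\begin{equation}\label{h12}
h_1=\bu\cdot v\sm,\qquad
h_2=-\bar A_{ij}\pa_iU_j+\tfrac12A_{ij}\bu_i\bu_j
+\big(p+\tfrac13|\bu|^2\big)\tfrac{|v|^2-3}2\sm .
\end{equation}
The temperature and density fluctuations in the Navier--Stokes--Fourier system of
\cite{DLSY} vanish identically, because their boundary and initial values do.

\subsubsection{Steady problem}
Since $\Phi$ depends only on $z$, \eqref{ns} has the explicit steady solution
$U_s=\alpha ze_1+u_s(z)$, $p=P(z)$, where
\begin{equation}\label{us}
-\eta u_s''=(\Phi_x,\Phi_y,0),\quad u_s(\pm1)=0,\qquad P'=\Phi_z,\quad \int_{-1}^1P=0 .
\end{equation}
With $\vps_{\Phi,\alpha}=\alpha+\|\Phi\|_2$ we have
$\|U_s\|_{H^2}+\|U_s\|_{C^1}+\|P\|_\infty\le C\vps_{\Phi,\alpha}$. For small
$\vps_{\Phi,\alpha}$ there is no other classical steady solution: a difference $\tilde u$
satisfies $\eta\|\na\tilde u\|_2^2\le\|\na U_s\|_\infty\|\tilde u\|_2^2$, and Poincar\'e's
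inequality applies. We denote by $f_1,f_2$ the coefficients \eqref{h12} of $(U_s,P)$.

\subsubsection{Time-dependent problem}
Let $(U_s+u,P+\tilde P)$ solve \eqref{ns} with $u(0)=u_0$. That is,
\begin{equation}\label{nsu}
\pa_tu+N(u)+\na\tilde P=\eta\Delta u,\qquad
N(u)=\dv(u\otimes u+u\otimes U_s+U_s\otimes u),
\end{equation}
with $\dv u=0$ and $u|_{\pa\Om}=0$. We define $g_1,g_2$ by requiring that $f_1+g_1$ and
$f_2+g_2$ be the coefficients \eqref{h12} of this solution. Let $\mathbb P$ be the Leray
projection. The datum $u_0$ is called \emph{compatible} if $\dv u_0=0$ and both $u_0$ and
$u_1:=\mathbb P(\eta\Delta u_0-N(u_0))$ vanish on $\pa\Om$.

\subsection{Main results}
For $k\in\Z^2$ let $f_k$ be the $k$-th term of the Fourier series of $f$ in $\bar x$. Put
$w^l=(1+|v|^2)^l$, $w=w^{l_\infty}$, $\|f\|_\nu=\|\nu^{1/2}f\|_2$, and
\begin{gather*}
\delta=\vps_{\Phi,\alpha}+\eps^2\|\Phi\|_\infty,\qquad
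\varpi(t)=1+\min\{t^{-1/4},\|\Phi\|_\infty\},\\
\cN(R_1,R_2)=\sum_k\big(\eps^{-3/2}\|wR_{1,k}\|_\infty+\eps^{1/2}\|wR_{2,k}\|_\infty
+\|R_{2,k}\|_2\big).
\end{gather*}
A \emph{solution} is a function $F$ with $wF$ bounded on bounded time intervals, absolutely
continuous along almost every characteristic, which satisfies the equation and the boundary
condition almost everywhere. In both theorems $l_\infty$ is sufficiently large and
$0\le l_2\le l_\infty-2$. The positive constants $\delta_0,\vps_*,c_0,\lambda_0,C$ depend only
on $B_0$ and $l_\infty$.

\begin{theorem}[Existence of the steady solution]\label{th1}
Let $\alpha,\eps\in(0,\delta_0)$ and $\Phi\in C([-1,1];\R^3)$, with $\|\Phi\|_2\le\delta_0$ and
$\eps^2\|\Phi\|_\infty\le\delta_0$. Then \eqref{be}, \eqref{mass} has a steady solution
$F_{st}\ge0$, independent of $\bar x$, of the form
\begin{equation}\label{fst}
F_{st}=\mu+\eps\sm\{f_1+\eps f_2+\eps^{1/2}f_R\},\qquad \sm f_R=f_{R,1}+\sm f_{R,2}.
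\end{equation}
\begin{itemize}
\item For every $m\ge0$, the coefficients satisfy
$\sum_k\jb k^m\|w[f_1,f_2]_k\|_\infty\le C\vps_{\Phi,\alpha}$.
\item The remainder satisfies
\begin{equation}\label{est1}
\eps^{-5/2}\big(\|wf_{R,1}\|_\infty+\|w^{l_2}f_{R,1}\|_\nu\big)+\eps^{1/2}\|wf_{R,2}\|_\infty
+\|\bP f_{R,2}\|_2+\eps^{-1}\|f_{R,2}^\perp\|_\nu\le C\delta .
\end{equation}
\end{itemize}
It is the only steady solution, depending on $\bar x$ or not, that satisfies \eqref{mass} and
has the form \eqref{fst} with $\cN(f_{R,1},f_{R,2})\le\vps_*/2$.
\end{theorem}

\begin{theorem}[Stability of the steady solution]\label{th2}
In the setting of Theorem \ref{th1}, let $u_0$ be compatible, and let
\[
F_0=F_{st}+\eps\sm\{g_1(0)+\eps g_2(0)+\eps^{1/2}g_{R,0}\},\qquad
\sm g_{R,0}=\eps^{3/2}g^{(1)}_{R,0}+\sm g^{(2)}_{R,0},
\]
satisfy \eqref{mass}. Suppose that
\[
\vps_0:=\cN\big(\eps^{3/2}g^{(1)}_{R,0},g^{(2)}_{R,0}\big)
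+\sum_{m\le8}\sum_{i\in\{x,y\}}\|\pa_i^mu_0\|_{L^2_{\bar x}H^4_z}\le\vps_* .
\]
Then \eqref{be} has a global solution with $F(0)=F_0$, of the form
\[
F=F_{st}+\eps\sm\{g_1+\eps g_2+\eps^{1/2}g_R\},\qquad \sm g_R=g_{R,1}+\sm g_{R,2}.
\]
It is unique in the class $\sup_t\|w(F-\mu)\|_\infty\le c_0$, to which it belongs, and $F\ge0$
if $F_0\ge0$. For all $t\ge0$ the following estimates hold.
\begin{itemize}
\item For $m_0,m_1\in\{0,1\}$, $i\in\{x,y\}$ and $p\in\{2,\infty\}$,
\begin{equation}\label{est2}
\sum_k\|w\,\pa_t^{m_0}\pa_i^{m_1}[g_1,g_2]_k(t)\|_p\le C\vps_0\,\varpi(t)^{m_0}e^{-\lambda_0t}.
\end{equation}
\item The remainder satisfies
\begin{equation}\label{est3}
\cN\big(g_{R,1}(t),g_{R,2}(t)\big)+\eps^{-3/2}\sum_k\|w^{l_2}(g_{R,1})_k(t)\|_2
\le C\vps_0e^{-\lambda_0t}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
These are Theorems 1.1 and 1.2 of \cite{DLSY}. The bound on $\|wf_{R,1}\|_\infty$ is better by
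a factor $\eps$, and the norm required of $g^{(2)}_{R,0}$ is weaker. The statements also
differ in the following points.

(i) Only $\|\Phi\|_2\le\delta_0$ is listed in \cite{DLSY}, and the right side of \eqref{est1}
is $C\vps_{\Phi,\alpha}$. With $C$ independent of $\Phi$ this is false. Indeed, we show in
Section \ref{s:nec} that for $\Phi_z=0$ such an estimate forces
$\eps^2\|\Phi\|_\infty\lesssim\vps_{\Phi,\alpha}$. Under that condition
$\delta\sim\vps_{\Phi,\alpha}$, and we recover the stated bound. The condition holds for any
fixed $\Phi$ once $\eps$ is small. The proof in \cite{DLSY} also uses bounds on $\Phi$ and
$\Phi_z'$; we need no derivative of $\Phi$.

(ii) The mass condition and the compatibility of $u_0$ are implicit in \cite{DLSY}, and the
conclusions require them. Mass is conserved and $F\to F_{st}$. By Korn's inequality,
\eqref{est2} bounds $\pa_tu$ in $H^1_0$ up to $t=0$, so $u_1\in H^1_0$.

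(iii) The factor $\varpi$ is at most $1+\|\Phi\|_\infty$, and at most $2$ for $t\ge1$. It
records how the constant depends on $\Phi$, and it arises because $\pa_z\pa_tu(0)$ contains
the term $\eta^{-1}u_{0,z}(\Phi_x,\Phi_y,0)$.

(iv) The term $u\cdot u_s$ in $\bP g_2$ has the coefficient $\frac23$ here and $\frac13$ in
\cite{DLSY}. The theorem holds with either: the difference has zero mass, and $\eps^{1/2}$
times it can be moved into $g_{R,2}$.
\end{remark}

\subsection{Literature review}
Steady hydrodynamic limits in a slab go back to Esposito, Lebowitz and Marra \cite{ELM}. At
fixed Knudsen number, plane Couette flow was treated by Duan, Liu and Yang \cite{DLY}, and
recently, with non-isothermal walls, by Chang and Zhong \cite{CZ}. We know of no proof of
Theorems \ref{th1} and \ref{th2} other than that of \cite{DLSY}. From that paper we keep the
expansion, the scaling of the norms, the use of the Wiener algebra in $\bar x$ (which comes
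from \cite{DLSS}), and the device of giving all the reflected flux to the Gaussian component.
Our other debts are the following.
\begin{itemize}
\item The $L^2$--$L^\infty$ method is due to Guo \cite{Guo}. The test functions for the
macroscopic part, and the deduction of $F_{st}\ge0$ from stability, come from Esposito, Guo,
Kim and Marra \cite{EGKM13}. For an elliptic system in the estimate of the momentum, see
Bernou, Carrapatoso, Mischler and Tristani \cite{BCMT}.
\item That a small Knudsen number reduces the number of wall collisions to be followed was
used in \cite{EGKM18,JK}; see also \cite{Med}. Chang and Zhong \cite{CZ} replace stochastic
cycles by a contraction for the wall flux, at fixed Knudsen number. The bound \eqref{flux}
below is a small-$\eps$ form of that idea which allows for a force.
\item The decomposition is Caflisch's \cite{Caf}, adapted to shear flows in \cite{DL,DLY}. The
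smallness of the gain term in high polynomial weights is due to Arkeryd, Esposito and
Pulvirenti \cite{AEP}; we include a proof. A growing multiplier is cut at an $\eps$-dependent
speed in \cite{GJJ}, and the polynomial component is treated as an initial layer in
\cite{BMM}.
\end{itemize}

\subsection{Strategies of the proof}
\begin{itemize}
\item Conjugating $\cT$ by $\sqrt\mu$ produces the growing multiplier $\frac12E\cdot v$. We
leave it in the equation of the Gaussian component for $|v|\le1/\eps$, together with all
errors of the Hilbert expansion. The polynomial component is then of size $\eps^{5/2}$ in
$L^\infty$, apart from an initial layer. Its $L^2$ bounds follow by integration, and the
weighted $L^2$ estimates for the collision operator in \cite{DLSY} are not needed.
\item A particle that leaves a wall reaches a wall again without colliding with probability
$O(\eps)$. So diffuse reflection is a small perturbation of an inflow condition. One
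application of Duhamel's formula then bounds $L^\infty$ by $L^2$. The only boundary term left
in the energy estimate is absorbed by the $L^\infty$ norm, so no trace lemma is used.
\item We add a damping term for the total mass, which vanishes in the end. The linear flow
then contracts without any constraint on the data, and its fixed point solves the linear
steady problem. No separate steady estimates are required.
\item The modulus of the difference of two solutions and the negative part of a solution obey
the same differential inequality. This gives uniqueness and non-negativity together.
\end{itemize}

\subsection{Notations}
We write $\jb v=(1+|v|^2)^{1/2}$, $\nu_0=\inf\nu>0$, $Q^s(F,G)=Q(F,G)+Q(G,F)$, and likewise
$Q_+^s$ and $\Ga^s$. The norms $\|\cdot\|_p$ and the complex inner product $(\cdot,\cdot)$ are
taken over $\Om\times\R^3$ or $\Om$. The norm of $L^2(\gamma_\pm,|v_z|dvd\bar x)$ is
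$|\cdot|_\pm$. Suprema are essential suprema. We put
\begin{gather*}
P_\gamma f=\sqrt{2\pi\mu}\int_{\tilde v\cdot n>0}f\sm|\tilde v_z|\,d\tilde v,\qquad
J(f)=\int_{v\cdot n>0}|f||v_z|\,dv,\qquad
\Pi f=\frac{\sqrt\mu}{|\Om|}\int_{\Om\times\R^3}f\sm,\\
\cK G=Q(G,\mu)+Q_+(\mu,G),\qquad\text{so that}\quad Q^s(\mu,G)=\cK G-\nu G .
\end{gather*}
A function has \emph{frequency} $k$ if $f=f_k$. Its modulus is then independent of $\bar x$.
Our linear operators preserve frequencies, and products add them. For $\zeta(t)\ge0$ and a
rate $\lambda\in[0,\lambda_0]$, and for a weight $\beta(t)>0$, let
\[
[\zeta]_\infty=\sup_{t\ge0}e^{\lambda t}\zeta(t),\qquad
[\zeta]_2=\sup_{t\ge0}e^{\lambda t}\|\zeta\|_{L^2(t,t+1)},\qquad
\|f\|_\beta=\sup_t\frac{\|wf(t)\|_\infty}{\beta(t)} .
\]
The last norm also bounds the traces of a solution, as these are limits along
characteristics. The constant $\delta_0$ is chosen last, so $\eps$ and $\delta$ are always as
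small as needed.

\subsection{Organization of the paper}
Section \ref{s:lin} proves the linear estimate. Section \ref{s:st} sets up the contraction
and constructs $F_{st}$. Section \ref{s:ust} proves Theorem \ref{th2} and finishes the proof of
Theorem \ref{th1}. Appendix \ref{s:app}, which is independent of these sections, contains the
estimates for the fluid equations and the collision operator. From the literature we use only
Grad's estimates for $L$ and standard elliptic and Stokes theory, as stated there and in
Section \ref{s:mac}.

\section{Linear problem}\label{s:lin}

We consider, at a fixed frequency $k$,
\begin{equation}\label{lin}
\cD f+\eps^{-1}Lf+\eps\Pi f=S,\qquad f|_{\gamma_-}=P_\gamma f+r,\qquad f(0)=f_0 .
\end{equation}
Let $j(t)=\sup_{\pa\Om}|\int_{v\cdot n<0}r\sm|v_z|dv|$ be the mass flux of $r$. Define
\begin{align*}
\|f\|_X&=[\|f\|_2]_\infty+\eps^{1/2}[\|wf\|_\infty]_\infty+\eps^{-1}[\|f^\perp\|_\nu]_2,\\
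\|S\|_Y&=\big[\|\nu^{-1/2}S\|_2+\eps^{-1}\|\bP S\|_2\big]_2
+\eps^{3/2}[\|\nu^{-1}wS\|_\infty]_\infty,\\
\|r\|_W&=\eps^{-1/2}[\|wr\|_\infty]_\infty+\eps^{-3/2}[j]_2 .
\end{align*}

\begin{proposition}\label{p:lin}
There is $\lambda_0>0$ such that, for $0\le\lambda\le\lambda_0$, problem \eqref{lin} has a
unique solution and
\begin{equation}\label{linest}
\|f\|_X\le CD,\qquad D:=\|f_0\|_2+\eps^{1/2}\|wf_0\|_\infty+\|S\|_Y+\|r\|_W,
\end{equation}
whenever $D<\infty$. The constant does not depend on $k$. If $S$ and $r$ depend only on $(z,v)$,
there is a unique steady solution depending only on $(z,v)$, and it satisfies
$\|f\|_X\le C(\|S\|_Y+\|r\|_W)$ with $\lambda=0$.
\end{proposition}

\subsection{Characteristics and the wall flux}
Let $(\mathbf X,V)(s)$ be the characteristic of $\cT$ through $(\bx,v)$, and $Z$ the third
component of $\mathbf X$. Along it, time advances by $\eps s$. Although $\Phi$ is only
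continuous, the flow is defined almost everywhere and preserves measure (Lemma \ref{l:flow}).
The quantity $V_z^2-2\eps^2P(Z)$ is conserved, and the oscillation of $P$ is at most
$\sqrt2\|\Phi\|_2\le\frac14$. Hence, while the particle is in the channel,
\begin{equation}\label{vz}
\tfrac12\le V_z(s)/v_z\le2\qquad\text{if }|v_z|\ge\eps .
\end{equation}
Let $s_b\in(0,\infty]$ be the backward exit time, and
$I(s)=\eps^{-1}\int_0^s\nu(V(-\tau))d\tau$. The solution of $\cD f+\eps^{-1}\nu f=H$ with
initial value $f_0$ and inflow $r$ is $f=\sI f_0+\sB r+\sS H$, where
\begin{gather*}
\sI f_0=\one_{t/\eps<s_b}\,e^{-I(t/\eps)}f_0\big((\mathbf X,V)(-t/\eps)\big),\qquad
\sB r=\one_{s_b<t/\eps}\,e^{-I(s_b)}r\big(t-\eps s_b,(\mathbf X,V)(-s_b)\big),\\
\sS H=\int_0^{\min\{s_b,t/\eps\}}e^{-I(s)}H\big(t-\eps s,(\mathbf X,V)(-s)\big)\,ds .
\end{gather*}

\begin{lemma}\label{l:tr}
Let $|\beta'|\le\nu_0\beta/(4\eps^2)$ on $[0,T]$, $T\le\infty$. On this interval,
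\begin{equation}\label{duh}
\|\sI f_0\|_\beta\le\frac{\|wf_0\|_\infty}{\beta(0)},\quad \|\sB r\|_\beta\le\|r\|_\beta,\quad
\|\sS H\|_\beta\le\min\Big\{2\eps\|\nu^{-1}H\|_\beta,\frac T\eps\|H\|_\beta\Big\},
\end{equation}
and the same holds with $\jb v^6$ in place of $w$. Moreover
\begin{equation}\label{flux}
J(\sB r)\le C\eps\,\beta(t)\|r\|_\beta,\qquad\text{and hence}\quad
\|P_\gamma\sB r\|_\beta\le\tfrac12\|r\|_\beta .
\end{equation}
\end{lemma}

\begin{proof}
Since $|E|\le C\delta\jb v$, both $\log w(V(-s))$ and $\log\beta(t-\eps s)$ have $s$-derivative
at most $\nu_0/(4\eps)$ in modulus. Therefore
\[
\frac{w(v)}{\beta(t)}e^{-I(s)}\le\frac{w(V(-s))}{\beta(t-\eps s)}e^{-I(s)/2}.
\]
This gives \eqref{duh}, because $\int_0^\infty\nu(V(-s))e^{-I(s)/2}ds\le2\eps$. By \eqref{vz},
a particle that arrives at a wall with $|v_z|\ge\eps$ has crossed the channel. So
$s_b\ge1/|v_z|$ and $e^{-I(s_b)/2}\le C\eps|v_z|$. Consequently
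\[
J(\sB r)\le\beta(t)\|r\|_\beta\int w^{-1}\big(\one_{|v_z|<\eps}+C\eps|v_z|\big)|v_z|\,dv
\le C\eps\,\beta(t)\|r\|_\beta.\qedhere
\]
\end{proof}

Problem \eqref{lin} is equivalent to
\begin{equation}\label{mild}
f=\tilde f+\sB(1-P_\gamma\sB)^{-1}(P_\gamma\tilde f+r),\qquad
\tilde f=\sI f_0+\sS(\eps^{-1}Kf-\eps\Pi f+S).
\end{equation}
By Lemma \ref{l:tr} with $\beta=1$ and by \eqref{K}, this is a contraction on time intervals of
length $c\eps^2$. Thus \eqref{lin} has a unique global solution. It remains to estimate it.

\subsection{Macroscopic estimates}\label{s:mac}

\begin{lemma}\label{l:mac}
There is an absolutely continuous $\cG(t)$ with $|\cG|\le C\|f\|_2^2$ such that
\[
\|f\|_2^2\le\eps\cG'+C\big(\|\Pi f\|_2^2+d^2\big),\qquad
d=\|\nu^{-1/2}S\|_2+\eps^{-1}\|f^\perp\|_\nu+|f-P_\gamma f|_++|r|_- .
\]
\end{lemma}

\begin{proof}
Write $\bP f=(a+b\cdot v+c\frac{|v|^2-3}2)\sqrt\mu$, $\Pi f=\bar a\sqrt\mu$,
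$P_\gamma f=\sigma\sqrt\mu$, and $\tilde d=d+(\eps+\delta)\|f\|_2$. Let
$\Psi=\sum_i\psi_i(\bx)p_i(v)\sqrt\mu$, with fixed real polynomials $p_i$ and
$\psi_i\in H^1(\Om)$. Green's formula gives
\begin{equation}\label{weak}
\eps\frac d{dt}(f,\Psi)=(\bP f,v\cdot\na_\bx\Psi)
-\int_{\pa\Om}\sigma\int_{\R^3}\overline\Psi\sm v\cdot n\,dv\,d\bar x
+O\big(\tilde d\,\|\psi\|_{H^1}\big).
\end{equation}
Take $\Psi=\psi\cdot v\sqrt\mu$ and $\Psi=\psi(|v|^2-3)\sqrt\mu$ with $\psi\in H^1_0$, and then
$\Psi=\psi\sqrt\mu$ with $\psi\in H^1$. The boundary term vanishes each time, so
\begin{equation}\label{dt}
\eps\|\pa_t(b,c)\|_{H^{-1}}\le C(\|f\|_2+\tilde d),\qquad
\eps\|\pa_ta\|_{(H^1)'}\le C(\|b\|_2+\tilde d).
\end{equation}
Now solve
\[
\Delta\phi_c=c,\qquad \Delta\phi_b+\tfrac13\na\dv\phi_b=b,\qquad \Delta\phi_a=a-\bar a,
\]
the first two with Dirichlet conditions, the last with the Neumann condition and zero mean.
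Each solution operator is bounded from $L^2$ to $H^2$, and from the dual space in \eqref{dt} to
$H^1$. Put
\[
\Psi_c=\tfrac15(|v|^2-5)\,v\cdot\na\phi_c\sm,\qquad \Psi_b=A_{ij}\pa_i\phi_{b,j},\qquad
\Psi_a=v\cdot\na\phi_a\sm .
\]
The boundary term in \eqref{weak} vanishes for all three. For $\Psi_c$ this is because
$\int(|v|^2-5)v_iv_j\mu=0$, for $\Psi_b$ by parity, and for $\Psi_a$ because $\pa_n\phi_a=0$.
Gaussian integration gives
\[
(\bP f,v\cdot\na\Psi_c)=\|c\|_2^2,\qquad(\bP f,v\cdot\na\Psi_b)=\|b\|_2^2,\qquad
(\bP f,v\cdot\na\Psi_a)=(a+c,a-\bar a).
\]
These test functions depend on time, so $\eps(f,\pa_t\Psi)$ must be added to \eqref{weak}. (The
product rule is justified by \eqref{dt} and mollification in time.) Since
$\bP\Psi_b=\bP\Psi_c=0$, their time derivatives are paired only with $f^\perp$, while
$\pa_t\Psi_a$ is paired only with $b$. By \eqref{dt}, the functions
$\cG_1=\re(f,\Psi_b+\Psi_c)$ and $\cG_2=\re(f,\Psi_a)$ therefore satisfy
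\begin{align*}
\eps\cG_1'&\ge\|b\|_2^2+\|c\|_2^2-C\tilde d(\|f\|_2+\tilde d),\\
\eps\cG_2'&\ge\tfrac12\|a-\bar a\|_2^2-C(\|b\|_2^2+\|c\|_2^2)-C\tilde d(\|f\|_2+\tilde d).
\end{align*}
For large $C_1$ we get
$\eps(C_1\cG_1+2\cG_2)'\ge\|f\|_2^2-\|\Pi f\|_2^2-C\tilde d(\|f\|_2+\tilde d)$. Young's
inequality and the smallness of $\eps+\delta$ finish the proof, with
$\cG=2(C_1\cG_1+2\cG_2)$.
\end{proof}

\subsection{\texorpdfstring{$L^\infty$}{L-infinity} estimates}

\begin{lemma}\label{l:inf}
For $T<\infty$ let $m_T=\eps^{1/2}\sup_{t\le T}e^{\lambda t}\|wf\|_\infty$ and
$n_T=\sup_{t\le T}e^{\lambda t}\|f\|_2$. Then $m_T\le C(D+n_T)$.
\end{lemma}

\begin{proof}
We work on $[0,T]$ with $\beta=e^{-\lambda t}$. Put $D'=\eps^{-1/2}(D+n_T)$ and
$g=\sS(\eps^{-1}Kf)$. Let
$\mathfrak n(h)=\sup e^{\lambda t}\|h(t,\bx,\cdot)\|_{L^2_v}$, the supremum including the
walls. Since $\|P_\gamma g\|_\beta\le C\mathfrak n(g)$, \eqref{mild} and Lemma \ref{l:tr} give
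\[
\|f-g\|_\beta\le C(D'+\mathfrak n(g)),\qquad\text{and so}\quad
\mathfrak n(f)\le C(D'+\mathfrak n(g)).
\]
Using the first bound in \eqref{K} for bounded $v$ and the second for large $v$, we have
$\|g\|_\beta\le C\|Kf\|_\beta\le\frac12\|f\|_\beta+C\mathfrak n(f)$. Hence
\begin{equation}\label{fg}
\|f\|_\beta\le C(D'+\mathfrak n(g)).
\end{equation}

To estimate $\mathfrak n(g)$, let $\mathcal V=\{|v|\le\Lambda,\ |v_z|\ge\eps\}$. From
$\|g\|_\beta\le C\|f\|_\beta$ we get
$\mathfrak n(g\one_{\mathcal V^c})\le C(\eps^{1/2}+\Lambda^{-1})\|f\|_\beta$. Let
$\rho(t,z)=\|f(t,\bx,\cdot)\|_{L^2_v}$, which does not depend on $\bar x$. By \eqref{K},
\[
|g(t,\bx,v)|\le C\int_0^{t/\eps}\one_{s<s_b}\,\eps^{-1}e^{-\nu_0s/\eps}
\rho(t-\eps s,Z(-s))\,ds .
\]
For $v_z\ge\eps$ and $s<s_b$, conservation of energy determines $Z=Z(-s)$ through
\[
s=\int_Z^z\frac{d\zeta}{\mathsf v(\zeta)},\qquad
\mathsf v(\zeta)=\big(v_z^2+2\eps^2(P(\zeta)-P(z))\big)^{1/2}.
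\]
Differentiating in $v_z$ and using \eqref{vz}, we find
$-\pa_{v_z}Z=\mathsf v(Z)\int_Z^zv_z\mathsf v^{-3}d\zeta\ge s/8$. The case $v_z\le-\eps$ is
symmetric. So we may change variables from $v_z$ to $Z$, and Minkowski's inequality yields
\[
\|g(t,\bx,\cdot)\|_{L^2(\mathcal V)}\le C\Lambda\int_0^{t/\eps}\eps^{-1}e^{-\nu_0s/\eps}s^{-1/2}
\|f(t-\eps s)\|_2\,ds\le C\Lambda\eps^{-1/2}e^{-\lambda t}n_T .
\]
Insert both bounds in \eqref{fg}, and fix $\Lambda$ large to absorb $\|f\|_\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lin}}
The operator $P_\gamma$ is an orthogonal projection on $L^2(\gamma_+)$, and
$|P_\gamma f|_+=|P_\gamma f|_-$. With $P_\gamma f=\sigma\sqrt\mu$ it follows that
\[
|f|_+^2-|f|_-^2\ge|f-P_\gamma f|_+^2-|r|_-^2-Cj\sup|\sigma|,\qquad
\sup|\sigma|\le C\eps^{-1/2}e^{-\lambda t}m_T\quad(t\le T).
\]
The energy identity and the coercivity \eqref{coer} then give
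\begin{multline*}
\frac d{dt}\|f\|_2^2+c\big(\eps^{-2}\|f^\perp\|_\nu^2+\eps^{-1}|f-P_\gamma f|_+^2
+\|\Pi f\|_2^2\big)\\
\le C\big(\|\nu^{-1/2}S\|_2^2+\eps^{-1}\|\bP S\|_2\|f\|_2+\eps^{-1}|r|_-^2
+\eps^{-3/2}je^{-\lambda t}m_T\big).
\end{multline*}
Add a small multiple $\kappa$ of the inequality in Lemma \ref{l:mac}. For
$\cE=\|f\|_2^2-\kappa\eps\cG\sim\|f\|_2^2$ we obtain, with a constant $c_*>0$,
\begin{multline}\label{en}
\cE'+c_*\big(\cE+\eps^{-2}\|f^\perp\|_\nu^2\big)\\
\le C\big(\|\nu^{-1/2}S\|_2^2+\eps^{-2}\|\bP S\|_2^2+\eps^{-1}\|wr\|_\infty^2
+\eps^{-3/2}je^{-\lambda t}m_T\big).
\end{multline}
The integral of the right side over $(t,t+1)$ is at most $Ce^{-2\lambda t}(D^2+Dm_T)$. Choose
$\lambda_0\le\min\{1,c_*/4\}$. Gronwall's inequality gives $n_T^2\le C(D^2+Dm_T)$, and with
Lemma \ref{l:inf} we get $n_T+m_T\le CD$ for every $T$. Integrating \eqref{en} over $(t,t+1)$
now bounds the last term of $\|f\|_X$. This proves \eqref{linest}.

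Next let $S$ and $r$ depend only on $(z,v)$. Consider the solution semigroup
$\mathsf U_t:f_0\mapsto f(t)$ at frequency $0$, in the complete norm
$\|f_0\|_2+\eps^{1/2}\|wf_0\|_\infty$. By \eqref{linest} with $\lambda=\lambda_0$, applied to
differences, $\mathsf U_T$ has Lipschitz constant $\frac12$ for some fixed $T$. Its unique
fixed point is fixed by every $\mathsf U_t$, since these maps commute with $\mathsf U_T$. So it
is the unique steady solution. Its norm is at most twice that of $\mathsf U_T0$, and two
applications of \eqref{linest} with $\lambda=0$ give the stated bound. \qed

\section{Steady problem}\label{s:st}

\subsection{The remainder system}
We treat the steady and the unsteady remainder together. A bold letter $\bR=(R_1,R_2)$ denotes
a pair, and $R=R_1+\sm R_2$ the function it represents. The size of the first component is
measured against
\[
\beta_\lambda(t)=\eps^{3/2}\big(\eps+e^{-\nu_0t/(8\eps^2)}\big)e^{-\lambda t}.
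\]
This weight is admissible in Lemma \ref{l:tr}, and
\begin{equation}\label{beta}
\eps^{5/2}e^{-\lambda t}\le\beta_\lambda\le2\eps^{3/2}e^{-\lambda t},\qquad
[\beta_\lambda]_2\le C\eps^{5/2}.
\end{equation}
For remainders, backgrounds and sources, respectively, we use the norms
\begin{align*}
\tn\bR_\lambda&=\sum_k\big(\|R_{1,k}\|_{\beta_\lambda}+\|R_{2,k}\|_X\big),\\
|\bG|_\lambda&=\sum_k\big(\|G_{1,k}\|_{\beta_\lambda}+[\|wG_{2,k}\|_\infty]_\infty\big),\\
\|\bH\|'_\lambda&=\sum_k\big(\eps\|\nu^{-1}H_{1,k}\|_{\beta_\lambda}+\|H_{2,k}\|_Y\big).
\end{align*}
Note that $|\eps^{1/2}\bR|_0\le\tn\bR_0\le\tn\bR_\lambda$. The function $Q^s(G,R)$ is
represented by the pair
\[
\bQ(\bG,\bR)=\big(Q^s(G_1,R)+Q^s(\sm G_2,R_1),\ \Ga^s(G_2,R_2)\big),
\]
and we claim that
\begin{equation}\label{bil}
\|\bQ(\bG,\bR)\|'_\lambda\le C\min\big\{|\bG|_0\tn\bR_\lambda,\ |\bG|_\lambda\tn\bR_0\big\}.
\end{equation}
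It is enough to check this for one frequency in each factor. The weight $e^{\lambda t}$ can be
put on either factor, since $\beta_\lambda=\beta_0e^{-\lambda t}$. For the first component use
\eqref{Q}: the prefactor $\eps$ pays for the loss $\eps^{-1/2}$ in $\|wR\|_\infty$. For the
second, $\bP\Ga^s=0$, and \eqref{Q} and \eqref{Ga} give
\[
\|\nu^{-1/2}\Ga^s(G_2,R_2)\|_2\le C\|wG_2\|_\infty\|R_2\|_\nu,\qquad
\|\nu^{-1}w\Ga^s(G_2,R_2)\|_\infty\le C\|wG_2\|_\infty\|wR_2\|_\infty .
\]
As $[\|R_2\|_\nu]_2\le C\|R_2\|_X$, the claim follows.

\begin{proposition}\label{p:nl}
There is $c_1>0$ with the following property. Let $\lambda\in\{0,\lambda_0\}$. Suppose that
$F_b=\mu+\eps G$ satisfies \eqref{mass} at all times, that $|\bG|_0\le c_1$, and that
\[
\cD F_b-\eps^{-1}Q(F_b,F_b)=-\eps^{3/2}H,\qquad
F_b|_{\gamma_-}=\sm P_\gamma(\mu^{-1/2}F_b)-\eps^{3/2}\sm r .
\]
Let $\int_{\Om\times\R^3}R_0=0$ and
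$D:=\cN(\bR_0)+\|\bH\|'_\lambda+\sum_k\|r_k\|_W\le c_1$. Then \eqref{be}, \eqref{mass} has a
solution $F=F_b+\eps^{3/2}R$ with $R(0)=R_0$ and $\tn\bR_\lambda\le CD$.

If $\lambda=0$ and $\bG,\bH,r$ depend only on $(z,v)$, the same holds for the steady problem,
with $\bR_0$ omitted and $\bR$ depending only on $(z,v)$.
\end{proposition}

\begin{proof}
Let $q=\frac12E\cdot v$, so that $\cD(\sm f)=\sm(\cD f-qf)$. Let $M$ be as in \eqref{big}, and
put $(H_1^*,H_2^*)=\bH+\bQ(\bG+\frac12\eps^{1/2}\bR,\bR)$. We solve
\begin{align}
\cD R_1+\eps^{-1}\nu R_1&=\eps^{-1}\one_{|v|>M}\cK R_1+\one_{|v|>1/\eps}\,q\sm R_2+H_1^*,
\label{R1}\\
\cD R_2+\eps^{-1}LR_2+\eps\Pi R_2&=\eps^{-1}\one_{|v|\le M}\mu^{-1/2}\cK R_1
-\eps\Pi(\mu^{-1/2}R_1)+\one_{|v|\le1/\eps}\,qR_2+H_2^*,\label{R2}
\end{align}
with $\bR(0)=\bR_0$ and
\[
R_1|_{\gamma_-}=0,\qquad R_2|_{\gamma_-}=P_\gamma R_2+P_\gamma(\mu^{-1/2}R_1)+r .
\]
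At each frequency, with $\beta=\beta_\lambda$, the linear coupling terms satisfy
\begin{gather}
\|\nu^{-1}\one_{|v|>M}\cK R_1\|_\beta\le\tfrac18\|R_1\|_\beta,\label{c1}\\
\big\|\eps^{-1}\one_{|v|\le M}\mu^{-1/2}\cK R_1-\eps\Pi(\mu^{-1/2}R_1)\big\|_Y
+\|P_\gamma(\mu^{-1/2}R_1)\|_W\le C\eps^{1/2}\|R_1\|_\beta,\label{c2}\\
\eps\|\one_{|v|>1/\eps}\,q\sm R_2\|_\beta+\|\one_{|v|\le1/\eps}\,qR_2\|_Y
\le C\delta\|R_2\|_X.\label{c3}
\end{gather}
Indeed, \eqref{c1} follows from \eqref{big}. Estimate \eqref{c2} follows from \eqref{Q} and
\eqref{beta}; its largest term is $\eps^{-2}[\beta]_2\le C\eps^{1/2}$. For \eqref{c3}, note
that $|q|\le\eps^2|\Phi(z)||v|+\alpha\eps|v|^2$. Hence $|q|\sqrt\mu\le C\delta\eps^2$ for
$|v|>1/\eps$, which bounds the first term by \eqref{beta}. For
$S=\one_{|v|\le1/\eps}\,qR_2$ the same inequality gives
\begin{gather*}
\|wS\|_\infty\le\delta\eps^{-1}\|wR_2\|_\infty,\qquad \|S\|_2\le C\delta\eps\|wR_2\|_\infty,\\
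\eps^{-1}\|\bP S\|_2\le C\eps\|\Phi\|_2\|wR_2\|_\infty+C\alpha\|R_2\|_2,
\end{gather*}
which bounds the second term.

Given $\bR$, define $R_1^+$ by solving \eqref{R1} with the right side evaluated at $\bR$. Then
define $R_2^+$ by solving \eqref{R2}, using $R_1^+$ in the three terms of \eqref{c2} and $\bR$
in the others. By \eqref{duh}, Proposition \ref{p:lin}, \eqref{bil} and
\eqref{c1}--\eqref{c3},
\[
\tn{\bR^+}_\lambda\le C_0D+\big(\tfrac14+C\eps^{1/2}+C\delta+C|\bG|_0+C\tn\bR_\lambda\big)
\tn\bR_\lambda .
\]
By bilinearity, differences obey the corresponding estimate without the term $C_0D$. For small
$c_1$ the map is thus a contraction of the ball of radius $2C_0D$. In the steady case we apply
the same argument to functions of $(z,v)$. We then use the steady part of Proposition
\ref{p:lin}, and integrate over $0<s<s_b$ in the definition of $\sS$.

Add \eqref{R1} to $\sqrt\mu$ times \eqref{R2}. We find that $F=F_b+\eps^{3/2}R$ satisfies the
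boundary condition in \eqref{be}, and
\[
\cD F-\eps^{-1}Q(F,F)=-\eps\,\mathfrak m(t)\,\mu/|\Om|,\qquad
\mathfrak m=\int_{\Om\times\R^3}F-|\Om| .
\]
Collisions and diffuse reflection conserve mass, so $\mathfrak m'+\mathfrak m=0$. Either
$\mathfrak m(0)=0$ or $\mathfrak m$ is constant. In both cases $\mathfrak m=0$.
\end{proof}

\subsection{The error of the expansion}
Let $(U,p)$ solve \eqref{ns}, and put $F_a=\mu+\eps\sm(h_1+\eps h_2)$. For the two solutions we
use, $F_a$ is Lipschitz by \eqref{us} and Lemmas \ref{l:ns} and \ref{l:col}. It satisfies
\eqref{mass}, since $\int h_i\sm dv=0$. Set
$\cD_1=\pa_t+\alpha z\pa_x-\alpha v_z(\pa_{v_x}-\frac12v_x)$.

\begin{lemma}\label{l:res}
We have $\cD F_a-\eps^{-1}Q(F_a,F_a)=\sm(\eps^2\cR_2+\eps^3\cR_3)$, where
\begin{align*}
\cR_2&=-\Phi\cdot v\sm+\cD_1h_1+v\cdot\na h_2-\Ga^s(h_1,h_2),\\
\cR_3&=\cD_1h_2+\Phi\cdot(\na_v-\tfrac12v)(h_1+\eps h_2)-\Ga(h_2,h_2),
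\end{align*}
and $\bP\cR_2=0$. The boundary error of $F_a$, in the sense of Proposition \ref{p:nl}, is
$r=\eps^{1/2}(P_\gamma h_2-h_2)$, and its mass flux $j$ is zero.
\end{lemma}

\begin{proof}
Expand in $\eps$, using $Lh_1=0$. Since
$\Ga(h_1,h_1)=\frac12L(h_1^2/\sqrt\mu)=\frac12L(A_{ij}\bu_i\bu_j)$, the term of order $\eps$ is
\[
\alpha v_xv_z\sm+v\cdot\na h_1+Lh_2-\Ga(h_1,h_1)
=A_{ij}\pa_iU_j+L\big(h_2-\tfrac12A_{ij}\bu_i\bu_j\big)=0 .
\]
The remaining terms are as stated. We have $\bP\Ga^s=0$, and the other terms of $\cR_2$ are odd
in $v$. So only the momentum of $\cR_2$ has to be computed. By \eqref{visc},
\[
\int v_iv_jh_2\sm dv=-\eta(\pa_iU_j+\pa_jU_i)+\bu_i\bu_j+p\,\delta_{ij},
\]
and therefore
\[
\int v\,\cR_2\sm dv=-\Phi+\pa_t\bu+\alpha z\pa_x\bu+\alpha\bu_ze_1+\bu\cdot\na\bu+\na p
-\eta\Delta U=0
\]
by \eqref{ns}. On the walls $h_1=0$, which gives $r$. Its flux vanishes because $h_2$ is even.
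\end{proof}

We shall use the following immediate consequence of the definition of $Y$. If $\bP\cR_2=0$ and
$w(|\cR_2|+|\cR_3|)\le e^{-\lambda t}\zeta(t,z)$, then
\begin{equation}\label{src}
\|\eps^{1/2}\cR_2+\eps^{3/2}\cR_3\|_Y\le C\eps^{1/2}\sup_t\|\zeta\|_{L^2((t,t+1)\times(-1,1))}
+C\eps^2\sup\zeta .
\end{equation}

\subsection{Construction of the steady solution}\label{s:con}
By Lemma \ref{l:col}, each of $h_1,h_2,\cR_2,\cR_3$ is a finite sum of fluid quantities
multiplied by fixed functions of $v$ that decay faster than any power. For the steady fluid
solution, \eqref{us} thus gives
\[
w(|f_1|+|f_2|)\le C\vps_{\Phi,\alpha},\qquad w(|\cR_2|+|\cR_3|)\le C(\delta+|\Phi(z)|).
\]
Only the frequency $0$ is present, so the first bound is the coefficient estimate of Theorem
\ref{th1}. Apply the steady part of Proposition \ref{p:nl} with
\[
\bG=(0,f_1+\eps f_2),\qquad \bH=(0,-\eps^{1/2}\cR_2-\eps^{3/2}\cR_3),\qquad
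r=\eps^{1/2}(P_\gamma f_2-f_2).
\]
By \eqref{src}, $|\bG|_0+\|\bH\|_0'+\|r\|_W\le C\delta$. We obtain $F_{st}$, with remainder
$\bR_s=(f_{R,1},f_{R,2})$ satisfying $\tn{\bR_s}_0\le C\delta$. This is \eqref{est1}, because
$\inf\beta_0=\eps^{5/2}$ and $\|w^{l_2}f\|_\nu\le C\|wf\|_\infty$. Non-negativity and
uniqueness are proved in Section \ref{s:ust}.

\subsection{The condition on the force}\label{s:nec}
We justify Remark \ref{rem}(i). Let $\Phi_z=0$ and $\Phi\not\equiv0$. Suppose a steady solution
$F$ obeys the estimates of \cite[Theorem 1.1]{DLSY} with a constant independent of $\Phi$ and
$\eps$. These imply $\|w(F-\mu)\|_\infty\le C\eps\vps_{\Phi,\alpha}$, and so
$\eps^{-1}|Q(F,F)|\le C\vps_{\Phi,\alpha}\nu w^{-1}$ by \eqref{Q}.

Choose a horizontal unit vector $\mathbf e$ and a nonzero $0\le\varphi\in C_c^1(-1,1)$ such that
$\Phi\cdot\mathbf e\ge\frac12\|\Phi\|_\infty$ on the support of $\varphi$. Test the equation with
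$\varphi(z)(\mathbf e\cdot v)h^{-1}\one_{|v_z|<h}$. This is allowed because $\cT$ contains no
$v_z$-derivative. The terms with a factor $v_z$ are $O(h)$, so
\[
\eps^2\int\varphi\,(\Phi\cdot\mathbf e)\,h^{-1}\one_{|v_z|<h}F\,d\bx dv
\le O(h)+C\vps_{\Phi,\alpha}\int\varphi\,dz .
\]
For small $\eps$ and $h$ we have $h^{-1}\int_{|v_z|<h}F\,dv\ge c>0$. Letting $h\to0$ gives
$\eps^2\|\Phi\|_\infty\le C\vps_{\Phi,\alpha}$. For fixed $\eps$, $\alpha$ and $\|\Phi\|_2$, a
sufficiently narrow continuous spike violates this inequality.

\section{Unsteady problem}\label{s:ust}

\begin{proof}[Proof of Theorem \ref{th2} and end of the proof of Theorem \ref{th1}]
We proceed in three steps.

\medskip\noindent
\textbf{Step 1. Existence and decay.}
Lemma \ref{l:ns} provides $u$ and $\tilde P$. Together with \eqref{h12} it gives \eqref{est2}.
Put $g=g_1+\eps g_2$ and $F_b=F_{st}+\eps\sm g$. Then $F_b=\mu+\eps G$ with
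\[
\bG=(0,f_1+\eps f_2+g)+\eps^{1/2}\bR_s,\qquad |\bG|_0\le C(\delta+\vps_0).
\]
Let $\tilde\cR_i$ be the error $\cR_i$ of $(U_s+u,P+\tilde P)$ minus that of $(U_s,P)$. Subtract
the equation of $F_{st}$ and use Lemma \ref{l:res} for both fluid solutions. This shows that
the errors of $F_b$ are
\[
\bH=(0,-\eps^{1/2}\tilde\cR_2-\eps^{3/2}\tilde\cR_3)+\bQ((0,g),\bR_s),\qquad
r=\eps^{1/2}(P_\gamma g_2-g_2).
\]
Each term of $\tilde\cR_i$ contains one of the quantities estimated in Lemma \ref{l:ns}, or
$\pa_x\na u$ or $\pa_x\tilde P$, which are among them. The derivatives $\na\pa_tu$ and
$\pa_t\tilde P$ occur only linearly, in $\pa_tg_2$, and $\Phi$ occurs only in
$\Phi\cdot(\na_v-\frac12v)g$. Hence
\[
w\big(|\tilde\cR_{2,k}|+|\tilde\cR_{3,k}|\big)\le a_ke^{-\lambda_0t}\big(\varpi(t)+|\Phi(z)|\big),
\qquad\sum_ka_k\le C\vps_0 .
\]
Now $\varpi\le1+t^{-1/4}$ is uniformly locally square integrable, and
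$\eps^2(\varpi+|\Phi|)\le1$. Also $\bP\tilde\cR_2=0$, and $r$ has zero flux. By \eqref{src} and
\eqref{bil},
\[
\|\bH\|'_{\lambda_0}+\sum_k\|r_k\|_W\le C\vps_0 .
\]
For small $\vps_*$, Proposition \ref{p:nl} applies with $\lambda=\lambda_0$ and
$\bR_0=(\eps^{3/2}g^{(1)}_{R,0},g^{(2)}_{R,0})$. It yields a global solution with
$\tn{(g_{R,1},g_{R,2})}_{\lambda_0}\le C\vps_0$. By \eqref{beta} this implies \eqref{est3}, and
also $\|w(F-\mu)\|_\infty\le C\eps$.

\medskip\noindent
\textbf{Step 2. Uniqueness and non-negativity.}
Let $F$ and $F'$ be solutions with the same initial value, both within $c_0$ of $\mu$ in the
norm $\|w\cdot\|_\infty$. Their difference $\Theta$ solves
\[
\cD\Theta+\eps^{-1}\nu\Theta=\eps^{-1}\big[\cK\Theta+Q(F-\mu,\Theta)+Q(\Theta,F'-\mu)\big].
\]
For $F^-=\max\{-F,0\}$, the chain rule along characteristics gives
\begin{align*}
\cD F^-+\eps^{-1}\nu F^-&=-\eps^{-1}\big[\one_{F<0}Q_+(F,F)+Q_-(F-\mu,F^-)\big]\\
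&\le\eps^{-1}\big[Q_+^s(F^-,\mu+|F-\mu|)+Q_-(|F-\mu|,F^-)\big].
\end{align*}
Let $h=|\Theta|$, or $h=F^-$ in the case $F_0\ge0$. Put $y=\sup_{t\le T}\|wh\|_\infty$. For
small $c_0$, \eqref{Q} and \eqref{big} show that in both cases
\[
\cD h+\eps^{-1}\nu h\le H:=\eps^{-1}\big(\tfrac16\nu+C\big)w^{-1}y,\qquad
h|_{\gamma_-}\le\sqrt{2\pi}\,\mu J(h),\qquad h(0)=0 .
\]
Thus $h\le\sS H+\sB(h|_{\gamma_-})$. We apply Lemma \ref{l:tr} with $\beta=1$. It gives
$w\,\sS H\le(\frac13+CT\eps^{-2})y$ and, using the weight $\jb v^6$,
$J(\sS H)\le CT\eps^{-2}y$. By \eqref{flux}, $J(h)\le C(\eps+T\eps^{-2})y$. Therefore
\[
y\le\big(\tfrac13+C\eps+CT\eps^{-2}\big)y .
\]
So $y=0$ for $T=c\eps^2$, and by repetition $h=0$ for all times. Theorem \ref{th2} is proved.

\medskip\noindent
\textbf{Step 3. Non-negativity and uniqueness of $F_{st}$.}
We apply Theorem \ref{th2} twice with $u_0=0$, so that $g=0$. First take
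\[
F_0=\mu\big(1+\eps\,u_s\cdot v\,\one_{|v|\le1/\eps}\big).
\]
This is non-negative since $|u_s|\le1$, and it satisfies \eqref{mass} by parity. Moreover
$F_0=F_{st}+\eps^{3/2}R_0$ with
\[
\bR_0=-\bR_s-\big(0,\ \eps^{1/2}f_2+\eps^{-1/2}\one_{|v|>1/\eps}f_1\big),\qquad
\cN(\bR_0)\le C\delta\le\vps_* .
\]
The solution is non-negative and converges to $F_{st}$. Hence $F_{st}\ge0$.

Next let $F'$ be a steady solution in the uniqueness class of Theorem \ref{th1}. Since
$\cN(\bR_s)\le C\delta\le\vps_*/2$, it is an admissible initial value. It also satisfies
$\|w(F'-\mu)\|_\infty\le C\eps\le c_0$. By Step 2 the solution that starts from $F'$ is $F'$
itself, and by Step 1 it converges to $F_{st}$. So $F'=F_{st}$.
\end{proof}

\appendix
\section{Estimates}\label{s:app}

\subsection{Fluid equations}
We use the following classical facts about the Stokes operator $\cA=-\eta\mathbb P\Delta$ with
Dirichlet conditions; see \cite{Soh,Tem}. It is self-adjoint and positive definite on
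$\mathbb H=\mathbb PL^2$, with $D(\cA)=\mathbb H\cap H^1_0\cap H^2$ and
$D(\cA^{1/2})=\mathbb H\cap H^1_0$, the norms being equivalent. The projection $\mathbb P$ is
bounded on $H^1$ and $H^2$. If $u\in D(\cA)$, $-\eta\Delta u+\na p=h$ and $\int p=0$, then
$\|u\|_{H^{m+2}}+\|p\|_{H^{m+1}}\le C\|h\|_{H^m}$ for $m=0,1$. Decreasing $\lambda_0$ if
necessary, the spectral theorem gives
\begin{equation}\label{sg}
\|\cA^se^{-t\cA}\|\le Ct^{-s}e^{-2\lambda_0t},\qquad 0\le s\le1 .
\end{equation}

\begin{lemma}\label{l:ns}
For $u_0$ as in Theorem \ref{th2}, \eqref{nsu} has a global strong solution. There are numbers
$a_k$ with $\sum_k\jb ka_k\le C\vps_0$ such that
\[
\big\|[u,\na u,\na^2u,\pa_tu,\tilde P,\na\tilde P]_k\big\|_\infty\le a_ke^{-\lambda_0t},\qquad
\big\|[\na\pa_tu,\pa_t\tilde P]_k\big\|_\infty\le a_k\varpi(t)e^{-\lambda_0t}.
\]
\end{lemma}

\begin{proof}
We use $\|\psi\psi'\|_{H^m}\le C\|\psi\|_{H^2}\|\psi'\|_{H^m}$ for $m\le2$, and the
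one-dimensional inequality
\begin{equation}\label{ag}
\|\psi_k\|_\infty^2\le C\|\psi_k\|_2\|\psi_k\|_{H^1}.
\end{equation}
Since $\sum\jb k^{-4}<\infty$, the hypothesis and the Cauchy--Schwarz inequality give
\[
\sum_k\big(\jb k^3\|u_{0,k}\|_{H^3}+\jb k^2\|u_{0,k}\|_{H^4}\big)\le C\vps_0 .
\]
Below, $b_k$ denotes any sequence with $\sum\jb k^3b_k\le C\vps_0$. In particular
$\|u_{1,k}\|_{H^1}\le b_k$.

\emph{Existence.} Consider the functions $u\in C([0,\infty);D(\cA))\cap
C^1([0,\infty);D(\cA^{1/2}))$ with $u(0)=u_0$, with the norm
\[
\|u\|=\sum_k\jb k^3\sup_te^{\lambda_0t}\big(\|u_k\|_{H^2}+\|\pa_tu_k\|_{H^1}\big).
\]
For $N=N(u)$ the product estimate gives
\[
\sum_k\jb k^3\sup_te^{\lambda_0t}\big(\|N_k\|_{H^1}+\|\pa_tN_k\|_2\big)\le C(\delta+\|u\|)\|u\| .
\]
The solution of $\pa_tu^++\cA u^+=-\mathbb PN$, $u^+(0)=u_0$, satisfies
\begin{equation}\label{ut}
\pa_tu^+=e^{-t\cA}u_1-\int_0^te^{-(t-\tau)\cA}\,\mathbb P\pa_tN(\tau)\,d\tau,\qquad
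\cA u^+=-\mathbb PN-\pa_tu^+ .
\end{equation}
Compatibility means $u_0\in D(\cA)$ and $u_1\in D(\cA^{1/2})$. So \eqref{sg} gives
$\|u^+\|\le C\vps_0+C(\delta+\|u\|)\|u\|$, and differences are estimated in the same way. We
obtain a fixed point with $\|u\|\le C\vps_0$. Stokes regularity with $m=1$ then gives
$\|u_k\|_{H^3}+\|\tilde P_k\|_{H^2}\le b_ke^{-\lambda_0t}$. By \eqref{ag} the first estimate of
the lemma follows.

\emph{Time derivatives.} For $\psi\in\mathbb H$ of a single frequency, \eqref{sg} and
\eqref{ag} give
\begin{equation}\label{sm}
\|\na e^{-t\cA}\psi\|_\infty\le Ce^{-2\lambda_0t}
\min\big\{t^{-3/4}\|\psi\|_2,\ t^{-1/4}\|\cA^{1/2}\psi\|_2\big\}.
\end{equation}
Hence $\|\na\pa_tu_k\|_\infty\le b_k(1+t^{-1/4})e^{-\lambda_0t}$ by \eqref{ut}. On the walls,
$\Delta u_z=-\pa_z(\pa_xu_x+\pa_yu_y)$. Testing \eqref{nsu} with $\na\psi$, $\psi\in H^1(\Om)$,
therefore yields
\[
(\na\tilde P,\na\psi)=-(N,\na\psi)
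-\eta\int_{\pa\Om}n_z\,\pa_z(\pa_xu_x+\pa_yu_y)\,\overline\psi\,d\bar x .
\]
Taking difference quotients in time, we get
\begin{equation}\label{pt}
\|\pa_t\tilde P_k\|_\infty\le C\|\pa_t\tilde P_k\|_{H^1}
\le C\big(\|\pa_tN_k\|_2+|k|\,\|\na\pa_tu_k\|_\infty\big).
\end{equation}
This proves the second estimate with $1+t^{-1/4}$ in place of $\varpi$.

\emph{The bound up to $t=0$.} It remains to prove it for $t\le1$ with $1+\|\Phi\|_\infty$ in
place of $\varpi$. Write
\[
u_1=\mathbb P\big(\eta\Delta u_0-u_0\cdot\na u_0-U_s\cdot\na u_0\big)+\na\pi-u_{0,z}U_s',
\]
where $\Delta\pi=U_s'\cdot\na u_{0,z}\in H^1$ and $\pa_n\pi=0$. The first two terms are in
$H^2$, and $|U_s''|\le C|\Phi|$. By \eqref{ag},
\[
\sum_k\jb k^2\|\na u_{1,k}\|_\infty\le C(1+\|\Phi\|_\infty)\vps_0 .
\]
The function $\pa_tu_k$ solves the Dirichlet heat equation with source
$-\pa_t(N_k+\na\tilde P_k)$. By \eqref{pt} the $L^2$ norm of this source is at most
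$\jb kb_kt^{-1/4}$. The heat semigroup satisfies the first bound in \eqref{sm} for $t\le1$, for
the same reason as $e^{-t\cA}$. By odd reflection, it does not increase the Lipschitz constant
of a function vanishing on the walls. Thus
\[
\|\na\pa_tu_k\|_\infty\le C\|\na u_{1,k}\|_\infty
+C\jb kb_k\int_0^t(t-\tau)^{-3/4}\tau^{-1/4}d\tau\le C\big(\|\na u_{1,k}\|_\infty+\jb kb_k\big).
\]
One more use of \eqref{pt} bounds the pressure.
\end{proof}

\subsection{Other key estimates}
We recall Grad's classical results \cite{Grad}; see also \cite[Chapter 3]{Gla}. One has
$\nu\sim\jb v^\gamma$. The operator $L$ is self-adjoint, with
$\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$ and
\begin{equation}\label{coer}
\int Lf\,\bar f\,dv\ge c\int\nu|f^\perp|^2dv .
\end{equation}
The kernel of $K$ is bounded by
\[
C\big(|v-v_*|+|v-v_*|^{-1}\big)
\exp\Big(-\frac{|v-v_*|^2}8-\frac{(|v|^2-|v_*|^2)^2}{8|v-v_*|^2}\Big),
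\]
whence, for every $m\ge0$,
\begin{equation}\label{K}
|Kf(v)|\le C\|f\|_{L^2_v},\qquad
|Kf(v)|\le C_m\jb v^{-m-1}\|\jb v^mf\|_{L^\infty_v}.
\end{equation}

\begin{lemma}\label{l:col}
Let $w=\jb v^{2l}$ with $l\ge2$. With all norms taken in $v$,
\begin{gather}
\|\nu^{-1}wQ_\pm(f,g)\|_\infty+\|\nu^{-1}w\Ga(f,g)\|_\infty\le C_l\|wf\|_\infty\|wg\|_\infty,
\label{Q}\\
\|\nu^{-1/2}\Ga(f,g)\|_2\le C\|f\|_\nu\|g\|_\nu .\label{Ga}
\end{gather}
If $l$ is large enough, there is $M=M(l)$ such that
\begin{equation}\label{big}
Q_+^s(w^{-1},\mu)+Q_-(w^{-1},\mu)\le\tfrac18\nu w^{-1}\qquad\text{for }|v|>M .
\end{equation}
Finally, $|\bar A_{ij}|+|\na_v\bar A_{ij}|\le C_m\jb v^{-m}$ for every $m$.
\end{lemma}

\begin{proof}
We use Carleman's variables $v'\in\R^3$ and $v_*'\in\mathcal P:=v+(v'-v)^\perp$. In them
$dv_*d\omega=|v'-v|^{-2}dv_*'dv'$ and $B_0\le C|v'-v||v'-v_*'|^{\gamma-1}$. So for $f,g\ge0$,
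\begin{equation}\label{car}
Q_+(f,g)\le C\int_{\R^3}\frac{g(v')}{|v'-v|}\int_{\mathcal P}|v'-v_*'|^{\gamma-1}f(v_*')\,dv_*'\,dv'.
\end{equation}
The right side is symmetric in $f$ and $g$, because the measure $|v'-v|^{-1}dv_*'dv'$ is the
Dirac measure on $\{(v'-v)\cdot(v_*'-v)=0\}$.

For $f=g=w^{-1}$ we may thus restrict to $|v_*'|\ge|v'|$, where $|v_*'|^2\ge|v|^2/2$. Since
$|v'-v_*'|\ge|v'-v|$, the result is at most
\[
C_l\jb v^{2-2l}\int\jb{v'}^{-2l}|v'-v|^{\gamma-2}dv'\le C_l\jb v^{\gamma-2l}.
\]
The bound for $Q_-$ is immediate. Moreover
$\Ga(f,g)=\mathsf T(\sqrt\mu,f,g)$, where
\[
\mathsf T(m,f,g)=\int B_0\,m(v_*)\big[f(v_*')g(v')-f(v_*)g(v)\big]\,dv_*d\omega .
\]
This gives \eqref{Q}. By the Cauchy--Schwarz inequality and the pre-post-collisional change of
variables, $\int\nu^{-1}|\Ga(f,g)|^2dv\le4\int B_0|f(v_*)g(v)|^2dv_*d\omega dv$, which gives
\eqref{Ga}.

For \eqref{big}, take $f=\mu$ and $g=w^{-1}$ in \eqref{car}. Write $v'=v+(\rho-\xi)\omega$,
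where $\xi=v\cdot\omega$ and $\rho>\xi$. The plane $\mathcal P$ is at distance $|\xi|$ from the
origin, so $\mu\le e^{-\xi^2/4}e^{-|v_*'|^2/4}$ on it. Splitting at
$|v_*'-v'|=\jb{v'}/4$, we see that the inner integral is at most
$Ce^{-\xi^2/4}\jb{v'}^{\gamma-1}$. Also $\jb{v'}^2=a^2+\rho^2$ with $a^2=\jb v^2-\xi^2$. In
polar coordinates, with $C$ independent of $l$,
\begin{align*}
Q_+^s(w^{-1},\mu)&\le\frac C{|v|}\int_{-|v|}^{|v|}e^{-\xi^2/4}\int_\R(|\rho|+|\xi|)
(a^2+\rho^2)^{\frac{\gamma-1}2-l}\,d\rho\,d\xi\\
&\le\frac C{|v|}\int_{-|v|}^{|v|}e^{-\xi^2/4}
\Big(\frac{a^{\gamma+1-2l}}{l-1}+\pi|\xi|a^{\gamma-2l}\Big)d\xi .
\end{align*}
We have $1\le\jb v/a\le\jb\xi$, and $\jb v/a\to1$ as $|v|\to\infty$. By dominated convergence,
\[
\limsup_{|v|\to\infty}\nu^{-1}w\,Q_+^s(w^{-1},\mu)\le\frac C{l-1}.
\]
As $Q_-(w^{-1},\mu)$ has Gaussian decay, \eqref{big} follows.

If $f\in L^2_v$ and $Lf$ decays faster than any power, then so does $f=\nu^{-1}(Lf+Kf)$, by
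repeated use of \eqref{K}. This applies to $\bar A_{ij}$. Now
$Lf=-\mathsf T(\sqrt\mu,\sqrt\mu,f)-\mathsf T(\sqrt\mu,f,\sqrt\mu)$, and $\mathsf T$ commutes with
translations. So if $f$ is a difference quotient of $\bar A_{ij}$ with step at most $1$, then
$Lf$ decays faster than any power, uniformly in the step, by \eqref{Q}. Also $\bP f$ is
bounded, since the quotient can be moved onto the Gaussians. By \eqref{coer}, $f$ is bounded in
$L^2_v$, and the preceding argument applies to it uniformly.
\end{proof}

The last lemma is the elementary case of the theory in \cite{BD} that we need.

\begin{lemma}\label{l:flow}
For continuous $\Phi$, the characteristic of $\cT$ through almost every point is unique, and the
flow preserves Lebesgue measure.
\end{lemma}

\begin{proof}
Extend $\Phi$ to a compactly supported continuous function on $\R$, and extend $P$ so that
$P'=\Phi_z$. It suffices to consider $\dot Z=V_z$, $\dot V_z=\eps^2P'(Z)$, since the other
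components follow by quadrature. The critical values of the $C^1$ function $P$ form a null set.
So almost every point lies on a level set of $V_z^2-2\eps^2P(Z)$ that contains no equilibrium.
On such a set the system reduces locally to a scalar autonomous equation, for $Z$ or for $V_z$,
with a continuous nonvanishing right side. Its solution is unique. By uniqueness and the
Arzel\`a--Ascoli theorem, the flow is the almost everywhere limit of the flows with mollified
$\Phi$. These are generated by smooth divergence-free fields and preserve measure. Hence so
does the limit.
\end{proof}

Integration along a measure-preserving flow gives Green's formula for $\cD$, with boundary
measure $|v_z|\,dv\,d\bar x\,dt$. It also shows that solutions are continuous in $t$ with values
in $L^2$, so that our estimates hold at every time.

\end{document}
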